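\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rema}[teo]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\co}{\mathrm{conv}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dw}{\overline{\cD}^{\,w}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The local form without commutativity]{The local form of doubly stochastic maps without commutativity}
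\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argerami and Massey proved that, between separable abelian $C^*$-subalgebras of a II$_1$ factor $\M$, a doubly stochastic map is a pointwise norm limit of averages of inner automorphisms. We show that if $\M$ is McDuff, then every pointwise weak limit of such averages is a pointwise norm limit, on all of $\M$. Hence the norm closed convex hull of the joint unitary orbit of an arbitrary tuple is weakly closed. The optimal error with $N$ unitaries, uniformly over all tuples, is $(2+o(1))/\sqrt N$, and its convergence to zero characterizes McDuff factors among separable II$_1$ factors. In an arbitrary II$_1$ factor we extend the theorem of Argerami and Massey to factorizable maps between subalgebras with injective weak closure, and we obtain an exact integral formula for arbitrary tuples.
\end{abstract}

\maketitle

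\section{Introduction}

By the work of Kamei \cite{Ka}, Hiai \cite{Hi} and Hiai and Nakamura \cite{HN}, the operators majorized by a self-adjoint element of a II$_1$ factor $\M$ form the closed convex hull of its unitary orbit, and it does not matter whether the closure is taken weakly or in norm. Argerami and Massey extended this to commuting tuples \cite[Theorem 4.5]{AM}. They deduced it from their \emph{local form} theorem \cite[Theorem 3.6]{AM}: if $T$ is doubly stochastic and $\cA,\cB\subseteq\M$ are separable abelian $C^*$-subalgebras, then on $\cB\cap T^{-1}(\cA)$ the map $T$ is a pointwise norm limit of averages of inner automorphisms. The commutative theory has since been carried to Schur--Horn problems \cite{MR} and to $C^*$-algebras \cite{MS,NRS}; in \cite{NRS} the number of unitaries needed for one self-adjoint element is also studied. For matrices that do not commute, Kennedy and Skoufranis \cite{KS} characterize interpolation by completely positive doubly stochastic maps and show that averages of inner automorphisms do not suffice. Haagerup and Musat \cite{HM1,HM2} relate approximation by such averages, for maps on matrix algebras, to factorizability. We know of no earlier norm approximation theorem for general tuples in a II$_1$ factor, even the hyperfinite one $\R$.

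Our main goal is to remove commutativity from the local form theorem. A necessary condition for norm approximation is weak approximation. We prove that in a McDuff factor, that is, when $\M\cong\M\ot\R$, this condition is also sufficient, with no assumption on the operators involved (Theorem \ref{main}). Moreover $N$ unitaries achieve, up to an arbitrarily small amount, the error $2/\sqrt N+4/N$ on any finite set of contractions. The constant $2$ is best possible, and no bound of this kind that tends to zero holds in any separable II$_1$ factor that is not McDuff (Theorem \ref{rate}).

Two further results hold in every II$_1$ factor. In Theorem \ref{injective} the algebras $\cA,\cB$ are only required to have injective weak closures, and $T$ to factor through $\R^\omega$. This contains \cite[Theorem 3.6]{AM}. In Theorem \ref{exact} we show that a weak limit of averages of inner automorphisms, once mixed with any positive amount of the trace, is \emph{exactly} an integral of inner automorphisms on any given finite-dimensional subspace.

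The approximations rest on a patching argument, which removes errors that live on projections of small trace. It falls short of the statement one would most like to have, namely that the weak and norm closed convex hulls agree for all tuples in \emph{every} II$_1$ factor. We have neither proved nor disproved this for factors that are not McDuff.

Section \ref{prel} fixes the notation. In section \ref{local} we state three technical results and derive the local form theorems from them. Section \ref{orbits} deals with joint unitary orbits, and section \ref{number} with lower bounds for the number of unitaries. The technical results are proved in section \ref{tech}.

\section{Preliminaries}\label{prel}

We denote by $\M$ a II$_1$ factor with trace $\tau$ and unitary group $\U(\M)$, and we put $\|a\|_p=\tau(|a|^p)^{1/p}$. Subalgebras are unital. A von Neumann algebra is called separable when its predual is. A linear map on $\M$ is \textbf{doubly stochastic} if it is positive, unital and trace preserving.

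\subsection{Averages of inner automorphisms}

Let $\cD(\M)$ be the convex hull of the maps $x\mapsto u^*xu$, $u\in\U(\M)$. Let $\cD_N(\M)$ consist of the maps $x\mapsto\frac1N\sum_{i=1}^Nu_i^*xu_i$ with $u_i\in\U(\M)$. The closure $\Dw(\M)$ of $\cD(\M)$ for pointwise weak$^*$ convergence is a compact set of doubly stochastic maps. By convexity and boundedness, it is also the closure for pointwise $\|\cdot\|_2$-convergence.

The \textbf{joint unitary orbit} of $\bar x=(x_j)_{j=1}^n\in\M^n$ is $\U_\M(\bar x)=\{(u^*x_ju)_j:u\in\U(\M)\}$. Its convex hull has the same closure in the weak$^*$, $L^1$ and $L^2$ topologies, namely
\[
\overline{\co}^{\,w}\U_\M(\bar x)=\{(T(x_j))_j:\ T\in\Dw(\M)\}.
\]
A \textbf{barycenter} of the orbit is a tuple $(\int u^*x_ju\,d\nu(u))_j$, where $\nu$ is a compactly supported Borel probability measure on $(\U(\M),\|\cdot\|_2)$. Integrals and expected values $\EE$ are taken in $L^2(\M)$.

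\subsection{Singular numbers and ultrapowers}

For $a\in\M$ and $\delta>0$ let
\[
\mu_\delta(a)=\min\{\|a(1-g)\|:\ g\in\M\text{ a projection},\ \tau(g)\le\delta\}.
\]
These numbers are unitarily invariant and satisfy \cite{FK}
\begin{equation}\label{mu}
\mu_{\delta+\delta'}(a+b)\le\mu_\delta(a)+\mu_{\delta'}(b),\qquad
\mu_\delta(a)\le\delta^{-1/p}\|a\|_p .
\end{equation}

We write $\M^\omega$ for the tracial ultrapower along a free ultrafilter on $\mathbb N$, and $E_\cN$ for the trace preserving conditional expectation onto a subalgebra $\cN$. A separable injective tracial von Neumann algebra is generated by an increasing sequence of finite-dimensional subalgebras \cite{Co}. As a standard consequence, any two trace preserving embeddings of it in $\M^\omega$ are unitarily conjugate. If $\M$ is separable and not McDuff, then $\M'\cap\M^\omega$ is abelian \cite{Mc}.

\section{The local form of doubly stochastic maps}\label{local}

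We begin with three statements whose proofs are postponed to section \ref{tech}. The first is the patching argument. It turns a slowly changing sequence of approximations, each valid outside a very small projection, into a single approximation in norm.

\begin{pro}\label{patch}
Let $x_1,\dots,x_n\in\M$ be contractions, $y_1,\dots,y_n\in\M$, $\alpha,\theta\ge0$, and let $L\ge2$ be an integer. Let $(\Omega,\mathbb P)$ be a probability space. For $l\ge0$ let $\delta_l>0$, and let $w_l:\Omega\to\U(\M)$ be measurable with at most $c_l<\infty$ values. Assume that
\begin{enumerate}
\item[(a)] $\mathbb P(w_l=w_{l+1}=\dots=w_{l+L})\ge1-\theta$ for all $l$;
\item[(b)] $\mu_{\delta_l}(\EE\,w_l^*x_jw_l-y_j)\le\alpha$ for all $l,j$;
\item[(c)] $\sum_l\delta_l\prod_{i<l+L}(6n\,c_ic_{i+1})<\infty$.
\end{enumerate}
Then there is a measurable $u:\Omega\to\U(\M)$, with $\|\cdot\|_2$-precompact range, such that
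\[
\|\EE\,u^*x_ju-y_j\|\le\frac{L}{L-1}\,(\alpha+2\theta),\qquad 1\le j\le n .
\]
\end{pro}

The next two lemmas provide the approximations to be patched.

\begin{lema}\label{free}
Let $\M$ be McDuff, let $\bar x$ be an $n$-tuple of contractions, and let $\bar y\in\overline{\co}^{\,w}\U_\M(\bar x)$. Given $N\ge1$, $\eta>0$ and positive numbers $(\delta_k)_{k\ge0}$, there are unitaries $z_1,z_2,\dots$ in $\M$ such that
\[
\mu_{\delta_k}\Big(\sum_{i\in J}(z_i^*x_jz_i-y_j)\Big)\le2\sqrt{|J|}+2+\eta
\]
for all $j$, all $k\ge0$ and all $J\subseteq\{k+1,\dots,k+N\}$.
\end{lema}

\begin{lema}\label{sample}
Let $\bar x$ be an $n$-tuple of self-adjoint contractions in $\M$ and let $\bar y\in\overline{\co}^{\,w}\U_\M(\bar x)$. For $\alpha>0$ and $K\ge1$ put $\delta=(2n+1)e^{-K\alpha^2/8}$. Then there is $\rho\in\cD_K(\M)$ with $\mu_\delta(\rho(x_j)-y_j)\le2\alpha$ for all $j$.
\end{lema}

For finite averages we use Proposition \ref{patch} in the following form.

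\begin{coro}\label{window}
Let $x_1,\dots,x_n\in\M$ be contractions, $y_1,\dots,y_n\in\M$, $N\ge1$ and $C\ge0$. Suppose that for every sequence $(\delta_k)_{k\ge0}$ of positive numbers there are unitaries $z_1,z_2,\dots$ with
\[
\mu_{\delta_k}\Big(\sum_{i=k+1}^{k+N}(z_i^*x_jz_i-y_j)\Big)\le C\qquad\text{for all }k,j.
\]
Then $\inf_{\rho\in\cD_N(\M)}\max_j\|\rho(x_j)-y_j\|\le(C+2)/N$.
\end{coro}

\begin{proof}
Fix $L\ge2$ and give $\Omega=\ZZ/N\ZZ$ the uniform measure. With $k=\lfloor l/L\rfloor$, put $w_l(t)=z_i$, where $k<i\le k+N$ and $i\equiv t\pmod N$. Between $l$ and $l+L$ the number $k$ increases once, and this affects a single $t$. So (a) holds with $\theta=1/N$, and (b) holds with $\alpha=C/N$ and the sequence $(\delta_{\lfloor l/L\rfloor})_l$. We can take $c_l=N$ whatever the $z_i$ are, so (c) holds if the $\delta_k$ were chosen to decrease fast enough. Apply Proposition \ref{patch} and let $L\to\infty$.
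\end{proof}

\begin{teo}\label{main}
Let $\M$ be a McDuff II$_1$ factor, let $T\in\Dw(\M)$, and let $\cS\subseteq\M$ be any norm separable subspace. For each $N\ge1$ there is a sequence $(\rho_r)$ in $\cD_N(\M)$ such that
\[
\limsup_{r\to\infty}\|T(b)-\rho_r(b)\|\le\Big(\frac2{\sqrt N}+\frac4N\Big)\|b\|,\qquad b\in\cS .
\]
There is also a sequence in $\cD(\M)$ that converges to $T$ pointwise in norm on $\cS$. Thus $\Dw(\M)$ is the closure of $\cD(\M)$ for pointwise norm convergence.
\end{teo}

\begin{proof}
Let $(x_j)$ be a dense sequence in the unit ball of $\cS$. By Lemma \ref{free} and Corollary \ref{window}, there is $\rho_r\in\cD_N(\M)$ with
\[
\|T(x_j)-\rho_r(x_j)\|\le\frac{2\sqrt N+4}{N}+\frac1r,\qquad 1\le j\le r.
\]
All the maps are contractive, so the first assertion follows. For the second, take $N=r$ at the $r$-th step.
\end{proof}

We now turn to arbitrary factors. The following notion is a local version of the factorizability studied in \cite{HM1,HM2}.

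\begin{fed}
Let $\cA,\cB\subseteq\M$ be separable $C^*$-subalgebras, let $T$ be doubly stochastic, and put $\cS=\cB\cap T^{-1}(\cA)$. We say that $T|_\cS$ \textbf{factors through $\R^\omega$} if there are trace preserving embeddings $\alpha:\cA''\to\R^\omega$ and $\beta:\cB''\to\R^\omega$ such that
\begin{equation}\label{fact}
\tau(\alpha(a)\beta(b))=\tau(a\,T(b)),\qquad a\in\cA,\ b\in\cS .
\end{equation}
\end{fed}

\begin{teo}\label{injective}
Let $\M$ be any II$_1$ factor, and let $\cA,\cB,T,\cS$ be as above, with $\cA''$ and $\cB''$ injective. Consider the statements:
\begin{enumerate}
\item $T|_\cS$ factors through $\R^\omega$.
\item For each $N$ there is a sequence $(\rho_r)$ in $\cD_N(\M)$ with
\[
\limsup_r\|T(b)-\rho_r(b)\|\le\big(\sqrt{8/N}+6/N\big)\|b\|,\qquad b\in\cS.
\]
\item A sequence in $\cD(\M)$ converges to $T$ on $\cS$ pointwise in norm.
\item A sequence in $\cD(\M)$ converges to $T$ on $\cS$ pointwise in $\|\cdot\|_2$.
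\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If the separable subalgebras of $\M$ embed in $\R^\omega$, all four are equivalent. If $\cA$ and $\cB$ are abelian, all four hold.
\end{teo}

\begin{proof}
Assume (1). Let $x_1,\dots,x_n\in\cS$ be contractions and put $y_j=T(x_j)$. By \eqref{fact}, $\alpha(y_j)=E_{\alpha(\cA'')}(\beta(x_j))$. If $\mathcal F\subseteq\R^\omega$ is a finite-dimensional subalgebra, then $(\mathcal F'\cap\R^\omega)'\cap\R^\omega=\mathcal F$. Averaging in $L^2$ over the unitaries of $\mathcal F'\cap\R^\omega$ therefore shows that $E_{\mathcal F}\in\Dw(\R^\omega)$. As $\cA''$ is hyperfinite, $E_{\alpha(\cA'')}\in\Dw(\R^\omega)$ too.

Fix a copy $\R\subseteq\M$, so that $\R^\omega\subseteq\M^\omega$. The embeddings $\alpha$ and $\beta$ are unitarily conjugate in $\M^\omega$ to the inclusions of $\cA''$ and $\cB''$. Passing to representing sequences we obtain, for each $\gamma>0$, contractions $x_j'\in\R$, a map $\rho\in\cD(\R)$ and $u,v\in\U(\M)$ with
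\[
\|u^*x_ju-x_j'\|_2<\gamma,\qquad\|v^*\rho(x_j')v-y_j\|_2<\gamma .
\]
Given $\delta,\eta>0$, choose $\gamma$ with $2N\gamma\sqrt{2/\delta}\le\eta$. Apply Lemma \ref{free} in $\R$ to the tuples $(x_j')$ and $(\rho(x_j'))$, with $\delta_0=\delta/2$. Call the first $N$ unitaries $z_i'$, and put $z_i=uz_i'v$. By \eqref{mu},
\begin{equation}\label{block}
\mu_\delta\Big(\sum_{i\in J}(z_i^*x_jz_i-y_j)\Big)\le2\sqrt{|J|}+2+2\eta,\qquad J\subseteq\{1,\dots,N\}.
\end{equation}

Now let $(\delta_k)$ be given. For $q\ge0$ choose a block $z_{qN+1},\dots,z_{qN+N}$ as in \eqref{block}, with $\delta=\frac12\min\{\delta_k:k<(q+1)N\}$. Any $N$ consecutive indices lie in two consecutive blocks, and $\sqrt t+\sqrt{N-t}\le\sqrt{2N}$. So Corollary \ref{window} applies with $C=\sqrt{8N}+4+4\eta$. Statement (2) follows as in Theorem \ref{main}. A diagonal argument gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is clear.

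Assume (4) and the embedding hypothesis. We may suppose that the $r$-th map is an average, with equal weights, over unitaries $u_{r,1},\dots,u_{r,K_r}$. Let $\cN$ be the separable von Neumann algebra generated by $\cA$, $\cB$ and all these unitaries. Map $\cA''$ and $\cB''$ into $\cN\otimes\CC^{K_r}$ by $\alpha_r(a)=(a)_s$ and $\beta_r(b)=(u_{r,s}^*bu_{r,s})_s$. The induced embeddings in the tracial ultraproduct satisfy \eqref{fact}. Every separable subalgebra of this ultraproduct embeds in $\R^\omega$, because each $\cN\otimes\CC^{K_r}$ does. This proves (1).

Finally, let $\cA=C(X)$ and $\cB=C(Y)$. The bilinear form $\tau(aT(b))$ is nonnegative on positive pairs, so it is given by a probability measure on $X\times Y$. Its marginals induce $\tau$ on $\cA$ and $\cB$. The corresponding algebra $L^\infty(X\times Y)$ has a trace preserving embedding in $\R$, and (1) follows.
\end{proof}

\begin{rema}
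The last assertion recovers \cite[Theorem 3.6]{AM}. Without commutativity some condition on $T$ is needed, since there are completely positive doubly stochastic maps on $M_3(\CC)$ that are not factorizable \cite{HM1}. Every von Neumann subalgebra of $\R$ is injective. So for $\M=\R$, Theorem \ref{injective} characterizes the local form for all separable $\cA$ and $\cB$.
\end{rema}

\section{Convex hulls of joint unitary orbits}\label{orbits}

To pass from approximations to equalities we need an interior point. We use two known results.
\begin{itemize}
\item Wen, Fang and Yao \cite[Theorem 1.1]{WFY}: for finitely many elements $x_j$ of a II$_1$ factor $\cN$, there is $\rho\in\cD(\cN)$ with $\rho(x_j)=\tau(x_j)1$ for all $j$.
\item Fack and de la Harpe \cite{FH}: there is a universal constant $C_0$ such that every $a\in\M$ of trace zero is a sum of ten commutators $[A,B]$ with $\|A\|\,\|B\|\le C_0\|a\|$.
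\end{itemize}

\begin{lema}\label{interior}
Let $x_1,\dots,x_n\in\M$ be self-adjoint, linearly independent and of trace zero. There is $r>0$ such that $\co\,\U_\M(\bar x)$ contains every $n$-tuple of self-adjoint elements of trace zero and norm at most $r$.
\end{lema}

\begin{proof}
Let $\Sigma$ be the set of self-adjoint unitaries of trace zero. It is a single unitary orbit. We claim that $\co\,\Sigma$ contains every self-adjoint $a$ with $\tau(a)=0$ and $\|a\|\le c:=1/(320C_0)$.

In each of the ten commutators write $A$ as a combination of four unitaries, use $[u,B]=u(Bu)u^*-Bu$, and take real parts. Then $a$ is a sum of $40$ terms $uhu^*-h$ with $h=h^*$ and $\|h\|\le C_0\|a\|$. Cut each $h$ into four pieces inside a masa containing it. This gives $160$ such terms, in each of which $h=ehe$ for a projection $e$ of trace $1/4$. Choose a unitary conjugate $h'$ of $h$ supported under a projection of trace $1/4$ orthogonal to $e\vee ueu^*$. Each of $uhu^*-h'$ and $h'-h$ has the form $\mathrm{diag}(k,-k)$ for suitable $2\times2$ matrix units. If $\|k\|\le1$, then $\mathrm{diag}(k,-k)$ is the mean of the two elements
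\[
\begin{pmatrix}k&\pm\sqrt{1-k^2}\\ \pm\sqrt{1-k^2}&-k\end{pmatrix}\in\Sigma .
\]
The claim follows.

Let $s=2p-1\in\Sigma$ and $V=\{v\in\RR^n:(v_js)_j\in\co\,\U_\M(\bar x)\}$. This set is convex and independent of $s$, hence symmetric. Average $\bar x$ with its conjugate by $s$, and then apply \cite{WFY} in $p\M p$ and in $(1-p)\M(1-p)$. The result is $(\tau(sx_j)s)_j$, so $(\tau(sx_j))_j\in V$ for every $s\in\Sigma$. By the claim and linear independence, these vectors span $\RR^n$. Thus $V$ contains $r_0$ times each standard basis vector, for some $r_0>0$. Using the claim again, we can take $r=r_0c/n$.
\end{proof}

\begin{teo}\label{exact}
Let $\M$ be any II$_1$ factor, let $T\in\Dw(\M)$, let $\cS\subseteq\M$ be a finite-dimensional subspace, and let $0<\eps<1$. There is a compactly supported probability measure $\nu$ on $\U(\M)$ such that
\[
(1-\eps)\,T(b)+\eps\,\tau(b)1=\int u^*bu\,d\nu(u),\qquad b\in\cS .
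\]
If $T|_\cS$ is a pointwise norm limit of maps in $\cD(\M)$, in particular if $\M$ is McDuff, then $\nu$ can be taken with finite support.
\end{teo}

\begin{proof}
Replace $\cS$ by $\cS+\cS^*+\CC1$. Choose a basis $1,x_1,\dots,x_n$, where the $x_j$ are self-adjoint contractions of trace zero, and put $y_j=T(x_j)$.

We first show that $\bar y$ is a norm limit of barycenters. Fix $\alpha>0$ and $q\in\mathbb N$. For $k\ge0$, Lemma \ref{sample} with $K=(k+1)^2$ gives a step function $V_k:[0,1]\to\U(\M)$, with at most $(k+1)^2$ values, such that
\[
\mu_{\gamma_k}(\EE\,V_k^*x_jV_k-y_j)\le2\alpha,\qquad\gamma_k=(2n+1)e^{-(k+1)^2\alpha^2/8}.
\]
On $\Omega=[0,1]\times\{0,\dots,q-1\}$, with the uniform measure, put
\[
w_l(t,s)=V_k(t),\qquad k=\big\lfloor(\lfloor l/2\rfloor+s)/q\big\rfloor .
\]
Condition (a) of Proposition \ref{patch} holds with $L=2$ and $\theta=1/q$. For a given $l$ only $k=k_l:=\lfloor l/(2q)\rfloor$ and $k=k_l+1$ can occur. Hence (b) holds with $2\alpha$ in place of $\alpha$ and $\delta_l=2\gamma_{k_l}$, and we may take $c_l=2(l+2)^2$. The product in (c) is $e^{O(l\log l)}$, while $\delta_l=O(e^{-\kappa l^2})$ for some $\kappa>0$. So (c) holds, and we obtain a barycenter within $4\alpha+4/q$ of $\bar y$.

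Let $r$ be as in Lemma \ref{interior}, and choose a barycenter $\bar y'$ with $\|y_j-y_j'\|\le r\eps$ for all $j$. Then $\bar a=\eps^{-1}(1-\eps)(\bar y-\bar y')$ belongs to $\co\,\U_\M(\bar x)$. Therefore $(1-\eps)\bar y=(1-\eps)\bar y'+\eps\bar a$ is a barycenter, which is the required formula. Under the additional hypothesis we can take $\bar y'\in\co\,\U_\M(\bar x)$.
\end{proof}

\begin{rema}
One cannot take $\eps=0$. Let $x,y\in\R$ be self-adjoint with the same distribution, where $x$ generates a masa and $y$ does not. Then $y\in\overline{\co}^{\,w}\U_\R(x)$ and $\|y\|_2=\|x\|_2$. If $y$ were a barycenter, strict convexity of $L^2$ would make it unitarily conjugate to $x$.
\end{rema}

We can now extend to arbitrary tuples the descriptions by convex hulls in \cite[Theorem 4.5]{AM}.

\begin{teo}\label{equiv}
Let $\bar a,\bar b\in\M^n$, and for $0<\eps<1$ put $\bar a_\eps=((1-\eps)a_j+\eps\tau(b_j)1)_j$. Consider the statements:
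\begin{enumerate}
\item $\bar a\in\overline{\co}^{\,w}\U_\M(\bar b)$.
\item Every $\bar a_\eps$ is a barycenter of $\U_\M(\bar b)$.
\item $\bar a$ is in the norm closure of $\co\,\U_\M(\bar b)$.
\item Every $\bar a_\eps$ belongs to $\co\,\U_\M(\bar b)$.
\end{enumerate}
In every II$_1$ factor, $(4)\Leftrightarrow(3)\Rightarrow(2)\Leftrightarrow(1)$. All four are equivalent if $\M$ is McDuff. They are also equivalent if $C^*(\bar a)$ and $C^*(\bar b)$ are abelian, or if these algebras have injective weak closures and the separable subalgebras of $\M$ embed in $\R^\omega$.
\end{teo}

\begin{proof}
Letting $\eps\to0$ gives $(2)\Rightarrow(1)$ and $(4)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is clear. Under (1) we have $a_j=T(b_j)$ for some $T\in\Dw(\M)$. So Theorem \ref{exact} gives $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$. In the listed cases, $(1)\Rightarrow(3)$ follows from Theorems \ref{main} and \ref{injective}.
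\end{proof}

\section{The number of unitaries}\label{number}

The best error that $N$ unitaries can guarantee is
\[
r_N(\M)=\sup_{\rho\in\cD(\M)}\ \sup_F\ \inf_{\Phi\in\cD_N(\M)}\ \max_{x\in F}\|\rho(x)-\Phi(x)\|,
\]
where $F$ runs over the finite sets of contractions in $\M$.

\begin{teo}\label{rate}
Let $\M$ be a II$_1$ factor.
\begin{enumerate}
\item $\liminf_N\sqrt N\,r_N(\M)\ge2$. If $\M$ is McDuff, then $\lim_N\sqrt N\,r_N(\M)=2$.
\item If $\M$ is separable and not McDuff, then $r_N(\M)\ge1$ for every $N$.
\end{enumerate}
\end{teo}

The proof of (1) is an argument of Alon--Boppana type; compare \cite{Pi}. For (2) we use Popa's local quantization principle \cite[Appendix A.1]{Po}: if $\M\subseteq\cN$ are II$_1$ factors, $Y\subseteq\cN$ is finite and $\gamma>0$, there is a nonzero projection $p\in\M$ with
\[
\|pfp-E_{\M'\cap\cN}(f)p\|_2<\gamma\|p\|_2,\qquad f\in Y .
\]

\begin{proof}
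(1) By Theorem \ref{main}, only the lower bound needs a proof. Fix an even $m\ge2$; the symbol $o(1)$ refers to $N\to\infty$. Let $k=N^2$, and let $G$ be the free product of $k$ groups of order two, with generators $g_1,\dots,g_k$ and regular representation $\lambda$. Recall that $\|\sum_a\lambda(g_a)\|\le2\sqrt k$. Since $G$ is residually finite, it has a finite quotient in which the reduced words of length at most $m+1$ remain distinct. Let $\pi:G\to M_d(\CC)$ be the regular representation of this quotient.

Write $\M=\cN\otimes M_d(\CC)$, and choose a copy of $M_k(\CC)$ in $\cN$, with diagonal projections $p_1,\dots,p_k$. The expectation $\rho$ onto $M_k(\CC)'\cap\M$ belongs to $\cD(\M)$ and is $M_d(\CC)$-bimodular. Put $b_0=\sum_ap_a\otimes\pi(g_a)$, so that $\rho(b_0)=\frac1k\sum_a1\otimes\pi(g_a)$. Let $W$ be a finite irreducible group of unitaries in $M_d(\CC)$, and let $\eps=r_N(\M)+1/N$. There is $\Phi=\frac1N\sum_iv_i^*(\cdot)v_i\in\cD_N(\M)$ that is within $\eps$ of $\rho$ on all the elements $wbw'^*$, where $w,w'\in W$ and $b\in\{1,b_0\}$.

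The contractions $c_i=|W|^{-1}\sum_ww^*v_iw$ lie in $\cN$. Averaging $w^*(\Phi-\rho)(wbw'^*)w'$ over $w$ and $w'$ gives
\begin{equation}\label{kraus}
\Big\|\sum_ic_i^*bc_i-N\rho(b)\Big\|\le N\eps,\qquad b\in\{1,b_0\}.
\end{equation}
Let $P_a=\sum_ic_i^*p_ac_i\ge0$. Its support has trace at most $N/k$, and $\sum_a\tau(P_a)\ge N(1-\eps)$. Let $S=\sum_aP_a\otimes\lambda(g_a)$ act on $L^2(\cN)\otimes\ell^2(G)$. By \eqref{kraus} and the choice of $\pi$,
\begin{equation}\label{S}
\|S\xi\|\le s\|\xi\|,\qquad s:=N\eps+2,
\end{equation}
whenever $\xi$ is supported on words of length at most $m$. It suffices to show that $s\ge\frac{2m}{m+1}(1-o(1))\sqrt N$. So we may assume $s\le2\sqrt N$, and then $\eps=o(1)$. Applying \eqref{S} to vectors supported at the identity gives $\sum_aP_a^2\le4N$.

Put $t=N^{1/3}$ and $Q_a=P_a1_{[0,t]}(P_a)$. Then $\sum_a\tau(Q_a)\ge N(1-\eps)-4N/t$. The supports of the $Q_a$ have total trace at most $N$, so the Cauchy--Schwarz inequality gives $\sum_a\tau(Q_a^2)\ge(1-o(1))N$. The map $\Psi(z)=\sum_aQ_azQ_a$ is self-adjoint on $L^2(\cN)$. As $m$ is even, Jensen's inequality yields
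\[
\sum_{a_1,\dots,a_m}\|Q_{a_1}\cdots Q_{a_m}\|_2^2=\tau(\Psi^m(1))\ge\tau(\Psi(1))^m\ge(1-o(1))N^m .
\]
Since $\sum_aQ_a^2\le4N$ and $\sum_aQ_a^4\le4Nt^2$, the terms with two equal adjacent indices contribute at most $mt^2(4N)^{m-1}=o(N^m)$.

Let $\xi_0=1\otimes\delta_e$ and $\xi_j=\sum Q_{a_1}\cdots Q_{a_j}\otimes\delta_{g_{a_1}\cdots g_{a_j}}$, the sum being over reduced words of length $j$. We have shown that $\|\xi_m\|^2\ge(1-o(1))N^m$. In particular $\xi_0,\dots,\xi_m$ are nonzero for large $N$. From $Q_aP_a=Q_a^2$ we get $\langle S\xi_j,\xi_{j+1}\rangle=\|\xi_{j+1}\|^2$, while $\langle S\xi_j,\xi_{j'}\rangle=0$ if $|j-j'|\ne1$. With $\xi=\sum_{j=0}^m\xi_j/\|\xi_j\|$, inequality \eqref{S} and the inequality of the means give
\[
(m+1)s\ge\langle S\xi,\xi\rangle=2\sum_{j<m}\frac{\|\xi_{j+1}\|}{\|\xi_j\|}\ge2m\|\xi_m\|^{1/m}\ge2m(1-o(1))\sqrt N .
\]

(2) The algebra $\cZ=\M'\cap\M^\omega$ is abelian. As $\M$ is a factor, $\tau(az)=\tau(a)\tau(z)$ for $a\in\M$ and $z\in\cZ$. Fix $c>r_N(\M)$ and $K>N$. Choose $u_1,\dots,u_K\in\U(\M)$ orthonormal in $L^2(\M)$, and let $\rho=\frac1K\sum_ku_k^*(\cdot)u_k$. Using a $\|\cdot\|_2$-dense sequence in the unit ball of $\M$, we find $v_1,\dots,v_N\in\U(\M^\omega)$ such that $\Phi=\frac1N\sum_iv_i^*(\cdot)v_i$ satisfies $\|\Phi(b)-\rho(b)\|\le c$ for every contraction $b\in\M$. Applying this to $2b-1$ gives
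\begin{equation}\label{half}
\|\Phi(b)-\rho(b)\|\le c/2,\qquad b\in\M,\ 0\le b\le1 .
\end{equation}
Put $z_{ki}=E_\cZ(u_k^*v_i)$. Local quantization gives a sequence of nonzero projections $p\in\M$ along which
\begin{equation}\label{quant}
\|pu_k^*u_lp-\delta_{kl}\,p\|_2=o(\|p\|_2),\qquad\|pu_k^*v_ip-z_{ki}\,p\|_2=o(\|p\|_2).
\end{equation}

Let $\Pi\in M_K(\CC)$ be a projection, and put $a=\sum_{k,l}\Pi_{kl}u_kpu_l^*\ge0$ and $b=\min(a,1)$. By \eqref{quant}, $\|a-b\|_2\le\|a^2-a\|_2=o(\|p\|_2)$. For positive $z\in\cZ$, \eqref{half} therefore gives
\[
|\tau(zp\,\Phi(a))-\tau(zp\,\rho(a))|\le\tfrac c2\,\tau(z)\tau(p)+o(\tau(p)).
\]
On the other hand, \eqref{quant} shows that
\[
\frac{\tau(zp\,\Phi(a))}{\tau(p)}\to\frac1N\sum_{i,k,l}\Pi_{kl}\,\tau(z\,z_{ki}^*z_{li}),\qquad
\frac{\tau(zp\,\rho(a))}{\tau(p)}\to\tau(z)\frac{\Tr\,\Pi}K .
\]
Hence the self-adjoint element $\frac1N\sum_{i,k,l}\Pi_{kl}z_{ki}^*z_{li}-\frac1K\Tr\,\Pi$ of $\cZ$ has norm at most $c/2$. Fix a character $\chi$ of $\cZ$ and let $\zeta_i=(\chi(z_{ki}))_k\in\CC^K$. Then, for every projection $\Pi$,
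\[
\Big|\frac1N\sum_i\|\Pi\zeta_i\|^2-\frac{\Tr\,\Pi}K\Big|\le\frac c2 .
\]
Comparing $\Pi=1$ with the projection onto the span of $\zeta_1,\dots,\zeta_N$, we get $c\ge1-N/K$. Now let $K\to\infty$.
\end{proof}

\section{Some technical results}\label{tech}

\subsection{Patching unitaries}

We arrange the exceptional projections in a decreasing chain for which the relevant operators are block tridiagonal, and we change unitaries only between consecutive layers. Tridiagonal decompositions are a classical tool in operator theory. The use of nested neighborhoods of very small sets is analogous to constructions in measurable combinatorics, such as that of Conley and Miller \cite{CM}.

\begin{proof}[Proof of Proposition \ref{patch}]
Let $\M$ act on $H=L^2(\M)$. Let $F_l$ consist of $1$, the $y_j$, the $y_j^*$, and all the operators
\[
w_l(t)^*\,z\,w_{l+1}(t),\qquad t\in\Omega,\quad z\in\{1,x_1,x_1^*,\dots,x_n,x_n^*\}.
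\]
Then $|F_l|\le6n\,c_lc_{l+1}$. By (b) there are projections $g_l$ with $\tau(g_l)\le n\delta_l$ and
\begin{equation}\label{good}
\|(\EE\,w_l^*x_jw_l-y_j)(1-g_l)\|\le\alpha,\qquad1\le j\le n .
\end{equation}
Put $e_0=1$. For $l\ge1$ let $e_l$ be the supremum of the range projections of the operators
\[
a_la_{l+1}\cdots a_{m+L-1}\,g_m,\qquad m\ge0,\quad m+L\ge l,\quad a_i\in F_i,
\]
the product of the $a_i$ being empty when $m+L=l$. By construction,
\begin{equation}\label{chain}
g_l\le e_{l+L},\qquad a\,e_{l+1}H\subseteq e_lH\quad(a\in F_l).
\end{equation}
Since $1\in F_l$, the $e_l$ decrease. By (c),
\[
\tau(e_l)\le\sum_{m\ge l-L}n\delta_m\prod_{i<m+L}|F_i|\longrightarrow0 .
\]
So the projections $f_l=e_l-e_{l+1}$ add up to $1$.

Fix $t\in\Omega$ and put $e_l'=w_l(t)e_lw_l(t)^*$. By \eqref{chain},
\begin{equation}\label{prime}
z\,e_{l+1}'H\subseteq e_l'H,\qquad z\in\{1,x_j,x_j^*\}.
\end{equation}
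The case $z=1$ shows that the $e_l'$ decrease. The projections $f_l'=e_l'-e_{l+1}'$ satisfy $\tau(f_l')=\tau(f_l)$ and add up to $1$. Choose a partial isometry $v_l(t)\in\M$ from $f_l$ onto $f_l'$ that depends only on the pair $(w_l(t),w_{l+1}(t))$. When $w_l(t)=w_{l+1}(t)$, take $v_l(t)=w_l(t)f_l$. Then $u(t)=\sum_lv_l(t)$ is a unitary with $u(t)e_lu(t)^*=e_l'$. The series converges in $\|\cdot\|_2$ uniformly in $t$, and its terms take finitely many values. Thus $u$ is measurable and has precompact range.

Fix $j$ and let $Z=\EE\,u^*x_ju-y_j$. By \eqref{chain} and \eqref{prime}, both $Z$ and $Z^*$ map $e_{l+1}H$ into $e_lH$. Hence
\[
f_lZf_m=0\qquad\text{if }|l-m|\ge2 .
\]
Let $h_l=e_l-e_{l+L}$, so that $h_l\le1-g_l$. On the event in (a) we have $uh_l=w_lh_l$. Together with \eqref{good}, this gives
\[
\|h_lZh_l\|\le\alpha+2\theta .
\]

For $0\le s<L$, let $Z_s$ be the block diagonal part of $Z$ for the partition of the unity $1-e_s,\,h_s,\,h_{s+L},\,h_{s+2L},\dots$. Since $1-e_s\le h_0$, we have $\|Z_s\|\le\alpha+2\theta$. Two adjacent layers $f_l,f_{l+1}$ lie in different blocks for exactly one $s$. Therefore
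\[
\frac1L\sum_{s=0}^{L-1}Z_s=Z-\frac1L\,Z',\qquad Z'=\sum_l(f_lZf_{l+1}+f_{l+1}Zf_l).
\]
With the unitary $\sigma=\sum_l(-1)^lf_l$ we have $Z'=\frac12(Z-\sigma Z\sigma)$, so $\|Z'\|\le\|Z\|$. It follows that $(1-1/L)\|Z\|\le\alpha+2\theta$.
\end{proof}

\subsection{Approximations outside small projections}

The norm estimate in the next proof is the operator-valued form of Voiculescu's inequality for free sums \cite{Vo}. Popa and Vaes \cite{PV} use freeness in a similar way to obtain pavings outside small projections.

\begin{proof}[Proof of Lemma \ref{free}]
Write $\M=\M_0\ot\R_1\ot\R_2\ot\cdots$ with each $\R_i\cong\R$. Put $\M_r=\M_0\ot\R_1\ot\cdots\ot\R_r$ and $J_k=\{k+1,\dots,k+N\}$. Choose a decreasing sequence $\gamma_i>0$ and positive integers $m_k$ such that, for all $k\ge0$,
\begin{equation}\label{param}
3N\gamma_{k+1}\sqrt{2/\delta_k}\le\frac\eta2,\qquad\big((2/\delta_k)^{1/(2m_k)}-1\big)(2\sqrt N+2)\le\frac\eta2 .
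\end{equation}
The union of the groups $\U(\M_r)$ is $\|\cdot\|_2$-dense in $\U(\M)$. So there are integers $r(1)<r(2)<\cdots$ and maps $\rho_i=K_i^{-1}\sum_{s=1}^{K_i}u_{i,s}^*(\cdot)u_{i,s}$, with $K_i\ge2$ and $u_{i,s}\in\U(\M_{r(i)})$, such that for all $j$
\[
\|\rho_i(x_j)-y_j\|_2\le\gamma_i,\qquad\|x_j-E_{\M_{r(i)}}(x_j)\|_2\le\gamma_i .
\]

Let $G_k$ be the free product of the cyclic groups $\langle g_i\rangle$ of order $K_i$, for $i\in J_k$. It is residually finite. So it has a finite quotient whose regular representation $\pi_k$ has trace zero at every $g\ne e$ that is a product of at most $2m_k$ powers of generators. Realize $\pi_k$ in a unital matrix subalgebra of $\R_{r(k+2N)+1}$; different $k$ use different tensor factors. Define
\[
U_i=\prod_{k:\ i\in J_k}\pi_k(g_i),\qquad
p_{i,s}=\frac1{K_i}\sum_{t=0}^{K_i-1}\zeta_i^{-st}U_i^t,\qquad
z_i=\sum_{s=1}^{K_i}u_{i,s}\,p_{i,s},
\]
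where $\zeta_i$ is a primitive $K_i$-th root of unity. As $U_i^{K_i}=1$, the $p_{i,s}$ form a partition of the unity. If $i\in J_k\cap J_{k'}$, then $k'+2N>k+N$. Hence for $i\in J_k$ the unitary $U_i$ lies in the tensor factors beyond $\M_{r(k+N)}$. In particular it commutes with the $u_{i,s}$, and $z_i$ is unitary.

Fix $j$, $k$ and $J\subseteq J_k$. Put $\cN=\M_{r(k+N)}$, $x=E_\cN(x_j)$ and
\[
Z=\sum_{i\in J}\big(z_i^*xz_i-\rho_i(x)\big),\qquad\text{where}\quad z_i^*xz_i=\sum_su_{i,s}^*xu_{i,s}\,p_{i,s}.
\]
Let $X_i$ and $\widetilde Z$ be the elements of $\cN\ot L(G_k)$ obtained from these expressions for $z_i^*xz_i$ and $Z$ when each $U_i$ is replaced by $\lambda(g_i)$, with $\lambda$ the regular representation. The representation $g_i\mapsto U_i$ of $G_k$ has $\pi_k$ as a tensor factor. So its trace agrees with that of $\lambda$ on products of at most $2m_k$ powers of generators, and
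\[
\|Z\|_{2m_k}=\|\widetilde Z\|_{2m_k}\le\|\widetilde Z\|.
\]

Each $X_i$ is a contraction, and $B_i=X_i-\rho_i(x)\otimes1$ involves only nontrivial powers of $\lambda(g_i)$. Let $q_i$ be the projection of $L^2(\cN)\otimes\ell^2(G_k)$ corresponding to the reduced words that begin with a nontrivial power of $g_i$. The $q_i$ are mutually orthogonal and commute with $\cN$, and $(1-q_i)B_i(1-q_i)=0$. Thus
\[
\widetilde Z=\sum_{i\in J}q_iB_iq_i+\sum_{i\in J}q_iX_i(1-q_i)+\sum_{i\in J}(1-q_i)X_iq_i .
\]
The three sums have norms at most $2$, $\sqrt{|J|}$ and $\sqrt{|J|}$. Hence $\|Z\|_{2m_k}\le2\sqrt{|J|}+2$.

Finally, $\sum_{i\in J}(z_i^*x_jz_i-y_j)=Z+D$ with $\|D\|_2\le3N\gamma_{k+1}$. By \eqref{mu} and \eqref{param},
\[
\mu_{\delta_k}(Z+D)\le\mu_{\delta_k/2}(Z)+\mu_{\delta_k/2}(D)\le2\sqrt{|J|}+2+\eta .\qedhere
\]
\end{proof}

The last proof follows the method of Ahlswede and Winter \cite{AW}.

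\begin{proof}[Proof of Lemma \ref{sample}]
Put $\gamma=e^{-K\alpha^2/8}$. Choose $\rho_0\in\cD(\M)$ with $\|\rho_0(x_j)-y_j\|_2\le\alpha\sqrt\gamma$ for all $j$, so that $\mu_\gamma(\rho_0(x_j)-y_j)\le\alpha$. Draw $u_1,\dots,u_K$ independently from the finitely supported distribution that defines $\rho_0$. Let $\rho\in\cD_K(\M)$ be the corresponding random average.

For fixed $j$, the elements $X_s=u_s^*x_ju_s-\rho_0(x_j)$ are self-adjoint, with mean zero and norm at most $2$. By convexity, $\EE\,e^{tX_s}\le\cosh(2t)\le e^{2t^2}$ for real $t$. The Golden--Thompson inequality $\tau(e^{A+B})\le\tau(e^Ae^B)$, valid for self-adjoint $A,B\in\M$ \cite{Ru}, and independence give
\[
\EE\,\tau\big(e^{t(X_1+\dots+X_K)}\big)\le e^{2Kt^2}.
\]
Taking $t=\pm\alpha/4$ we obtain
\[
\EE\sum_{j=1}^n\tau\big(1_{(\alpha,\infty)}(|\rho(x_j)-\rho_0(x_j)|)\big)\le2n\gamma .
\]
So some outcome satisfies $\mu_{2n\gamma}(\rho(x_j)-\rho_0(x_j))\le\alpha$ for all $j$, and \eqref{mu} completes the proof.
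\end{proof}

\end{document}
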